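\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}}{\qed\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}


\begin{document}

\title{Cross-ratio blow-ups of Grassmannians of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

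\begin{abstract}
Fang and Zhang recovered the Lafforgue spaces of $G(2,n)$ by blowing up ideals generated by Pl\"ucker coordinates and by cross-ratio monomials. We determine what this construction yields for every $G(r,n)$ and every diagonal subtorus. These monomials embed the whole toric Hilbert scheme of the Grassmannian in a product of projective spaces over $\Z$, and the blow-up is the universal family over the Hilbert quotient. In particular, the moduli space of stable hyperplane arrangements is embedded by its cross-ratios. The main component of the Lafforgue space comes from a second explicit blow-up, and is finite and birational over the Hilbert quotient. In every rank $r\geq3$ the two spaces differ for large $n$. This confirms an expectation of Hacking, Keel and Tevelev, and shows that Kapranov's Chow quotient is in general not normal.
\end{abstract}

\maketitle
\tableofcontents

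\section{Introduction}

The space $\overline M_{0,n}$ is both the Chow quotient of $G(2,n)$ by the maximal torus \cite{Ka} and the closure of $M_{0,n}$ in a product of projective lines, one for each cross-ratio \cite{GHP}. The first description makes sense for every $G(r,n)$ and every diagonal subtorus. It leads to the moduli of stable hyperplane arrangements \cite{HKT}, and to the related compactifications of Faltings \cite{Fal} and Lafforgue \cite{L}, which include those of ${\rm PGL}_r^N/{\rm PGL}_r$. The second description is much more explicit. Fang and Zhang \cite{FZ} extended it to all diagonal subtori acting on $G(2,n)$. Their argument rests on smoothness, which is lost in higher rank. This raises the following question.

\begin{question}\label{quest}
Which space do the cross-ratio blow-ups of $G(r,n)$ produce when $r$ is arbitrary? Is it the Lafforgue space?
\end{question}

We first fix notation, mostly as in \cite{L,FZ}. Schemes are over $\Z$ unless a field is specified.

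Let $\underline s=(s_1,\dots,s_N)$ be a vector of positive integers with sum $n$, and let $1\leq r\leq n-1$. Split $[n]=\{1,\dots,n\}$ into consecutive blocks $\Delta_1,\dots,\Delta_N$ of sizes $s_1,\dots,s_N$, and split $E=\Z^n$ accordingly as $\bigoplus E_t$. The torus $T=\mathbb G_m^N$ scales the summands and acts on $G(r,n)$. The Pl\"ucker coordinate $z_I$, where $I\subset[n]$ and $|I|=r$, has weight $\wt(I)=(|I\cap\Delta_t|)_t$. These weights form the set
\[
\V=\Big\{v\in\Z^N\ \Big|\ \sum\nolimits_t v_t=r,\ \ 0\leq v_t\leq s_t\Big\}.
\]
We write $\N S$ for the monoid generated by $S$, and $e_1,\dots,e_N$ for the standard basis of $\Z^N$. For $0\ne w\in\N\V$, let $G_w$ be the set of monomials of weight $w$ in the $z_I$. They have degree $\hgt(w)=\sum w_t/r$, the \emph{height} of $w$. They generate an ideal sheaf $\mathscr I_w$ on $G(r,n)$ and define a rational map to $\PP_w:=\PP^{|G_w|-1}$. For a finite set $C$ of such weights, let
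\[
\mathcal B_C\subset G(r,n)\times\prod\nolimits_{w\in C}\PP_w
\]
be the blow-up of $G(r,n)$ along $\prod_{w\in C}\mathscr I_w$, and let $\mathcal M_C$ be its image in $\prod_{w\in C}\PP_w$.

Let $G^\circ\subset G(r,n)$ be the open set where each $\mathscr I_v$, $v\in\V$, is the unit ideal. Let $\Om=\Om^{\V,E}$ be Lafforgue's compactification of $G^\circ/T$. The following result sharpens a theorem of Faltings \cite{Fal}.

\begin{theorem}[Theorem 1.4 of \cite{FZ}]\label{FZ}
Let $r=2$, and let $C$ consist of $\V$ and all vectors $e_a+e_b+e_c+e_d$ with $a<b<c<d$. Then $\mathcal M_C\cong\Om$.
\end{theorem}

Less is known for $r\geq3$. For $N=2$, Fang and Wu \cite{FW} identified the blow-up with the total family over the Hilbert quotient, which is a space of complete collineations; see \cite{FMW} for isotropic Grassmannians. For the maximal torus, Luxton \cite{Lu} proved that cross-ratios embed the Chow quotient of $G(3,6)$. Building on his work, Schaffler and Tevelev \cite[Theorems 1.1 and 1.2]{ST} proved in all ranks that the cross-ratio map is finite. This determines the Chow quotient only up to normalization.

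Our answer involves the toric Hilbert scheme. An \emph{entire convex} $S\subset\V$ is the set of lattice points of an integral polymatroid base polytope. It is a \emph{pave} if this polytope has dimension $N-1$; for instance, $\V$ is a pave. For a pave $S$ and a ring $R$, let $\mathcal H^S(R)$ be the set of weight-graded quotients $A=R[z_I]/\mathfrak a$ such that $\mathfrak a$ contains the Pl\"ucker ideal, and $A_w$ is invertible for $w\in\N S$ and zero otherwise. This functor is represented by a projective scheme $\mathcal H^S$ \cite[Theorem 1.1 and Corollary 1.2]{HS}. For $0\neq w\in\N S$, the quotient $A_w$ of $R[z_I]_w$ defines a morphism $\kappa_w:\mathcal H^S\to\PP_w$.

Let $C(S)$ consist of the following weights.
\begin{enumerate}
\item The elements of $S$.
\item The vectors $2u+e_1+e_a+e_b+e_c$, with $1<a<b<c\leq N$, such that $u+e_x+e_y\in S$ for all six pairs $\{x,y\}\subset\{1,a,b,c\}$.
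\end{enumerate}
For $r=2$, the set $C(\V)$ is obtained from that of Theorem \ref{FZ} by keeping only the cross-ratios that involve the first block.

\begin{theorem}\label{emb}
For all $r$, all $\underline s$ and every pave $S$, the morphism
\[
\kappa=(\kappa_w):\mathcal H^S\longrightarrow\prod\nolimits_{w\in C(S)}\PP_w
\]
is a closed embedding over ${\rm Spec}\,\Z$.
\end{theorem}

The theorem covers all components of $\mathcal H^S$ with their scheme structure. For $\underline s=(1,\dots,1)$, over an algebraically closed field, $\mathcal H^{\V}$ is the moduli space of \cite[\S3.3]{HKT}, and its main component is the Chow quotient. In this case each $\PP_v$, $v\in\V$, is a point, and each remaining $\kappa_w$ takes values in a line, by the three-term Pl\"ucker relation. We obtain the following.

\begin{corollary}
Let $2\leq r\leq n-2$. Cross-ratios give a closed embedding of the Hacking--Keel--Tevelev moduli space of $n$ hyperplanes in $\PP^{r-1}$, and hence of the Chow quotient of $G(r,n)$, in a product of $\binom{n-1}{3}\binom{n-4}{r-2}$ projective lines. In particular, the finite morphism of \cite[Theorem 1.1]{ST} from the Chow quotient of $G(3,n)$ to the Gerritzen--Piwek space $\overline{\mathbf B}_n$ is an isomorphism for every $n$.
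\end{corollary}

Sending a point to its orbit closure gives a morphism $G^\circ\to\mathcal H^{\V}$. Its scheme-theoretic image $\mathcal H^\circ$ is the \emph{Hilbert quotient}. The next theorem answers the first half of Question \ref{quest}. Parts (B) and (C) are analogues of the corresponding parts of \cite[Theorem 1.5]{FZ}.

\begin{theorem}\label{fam}
Let $C$ be any finite set of nonzero weights in $\N\V$ containing $C(\V)$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\mathcal M_C\cong\mathcal H^\circ$, and $\mathcal B_C\to\mathcal M_C$ is the universal family. In particular, neither space depends on $C$.
\item The morphism $\mathcal B_C\to\mathcal M_C$ is flat with geometrically reduced fibers.
\item Each vertex of the convex hull of $\V$ determines a connected component of the fixed point scheme $\mathcal B_C^T$ which maps isomorphically to $\mathcal M_C$.
\end{enumerate}
\end{theorem}

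We write $\mathcal M$ for $\mathcal M_C$ from now on. Since $\Om$ is in general reducible \cite{KT}, we compare $\mathcal M$ with the main component $\Om^\circ$, the reduced closure of $G^\circ/T$. Let $Q$ be the Minkowski sum of the Newton polytopes of the sets $G_w$ with $\hgt(w)\in\{1,2\}$. Let $\overline G$ be the set of monomials whose exponent lies in $\binom nr Q$.

\begin{theorem}\label{laf}
For all $r$ and $\underline s$, the blow-up of $G(r,n)$ along the ideal generated by $\overline G$ has image isomorphic to $\Om^\circ$ in $\PP^{|\overline G|-1}$. The identity of $G^\circ/T$ induces a finite birational morphism $\pi:\Om^\circ\to\mathcal M$.
\end{theorem}

One would like $\pi$ to be an isomorphism, as it is for $r=2$. This fails both for Kapranov's spaces and for those of Faltings.

\begin{theorem}\label{neg}
Consider either of the following cases.
\begin{enumerate}[label={\rm(\Alph*)}]
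\item $\underline s=(1,\dots,1)$ and $(a,b)=(r,n-r)$.
\item $\underline s=(r,\dots,r)$ and $(a,b)=(r,N)$.
\end{enumerate}
If $\min\{a,b\}\geq3$ and $\max\{a,b\}\geq12$, then $\pi$ is not injective on complex points, and $\mathcal M_{\mathbb C}$ is not normal.
\end{theorem}

For example, the complex Chow quotient of $G(3,n)$ is not normal for $n\geq15$. Hacking, Keel and Tevelev expected the map from $\Om$ to their moduli space to be non-injective in general \cite[\S3.4]{HKT}, and the related question for the ambient toric variety is discussed in \cite[\S2]{KT}. Case (A) confirms the expectation, even on the main component.

When $\min\{a,b\}=2$, the scheme $\mathcal M$ is smooth by \cite{FZ,FW} and duality, so $\pi$ is an isomorphism. Thus Theorem \ref{FZ} extends to no rank $r\geq3$ as stated, and the second half of Question \ref{quest} is settled in both families outside the finite range $3\leq a,b\leq11$. We do not claim that the constant $12$ is optimal.

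\medskip

We now outline the proofs. A point of $\mathcal H^S$ is determined by the orbits of maximal dimension that it contains. After a general change of basis in each block, these orbits correspond to connected vector configurations. By a theorem of Tutte, the last vector can be deleted or contracted without losing connectedness, so induction determines all the other vectors. A lemma on bivectors then recovers the last vector from cross-ratios. Tutte's theorem is also the main tool of \cite{ST}, and the principle that cross-ratios determine a representation of a fixed matroid is classical \cite{DW}. What we add is that they determine the whole degeneration, infinitesimally as well. For Theorem \ref{neg} we construct two arcs that differ by signs which no cross-ratio detects in the limit.

The paper is organized as follows. In \S\ref{pre} we collect facts on matroids and on points of $\mathcal H^S$. Theorems \ref{emb} and \ref{fam} are proved in \S\ref{hil}, Theorem \ref{laf} in \S\ref{lafs}, and Theorem \ref{neg} in \S\ref{cex}.

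\section{Preliminaries}\label{pre}

\subsection{Matroids and entire convexes}

Put $\Lambda=\{w\in\Z^N\mid r\text{ divides }\sum w_t\}$, and write $\sigma_{\RR}$ for the convex hull of $\sigma$. We use the following standard properties of polymatroids; see \cite[Chapters 44 and 46]{Sch}.

\begin{lemma}\label{poly}
The weights of the bases of a matroid of rank $r$ on $[n]$ form an entire convex. Every entire convex $\sigma$ has the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $B$ is a coordinate box with integral vertices, then $\sigma\cap B$ is empty or an entire convex, and $(\sigma\cap B)_{\RR}=\sigma_{\RR}\cap B$.
\item For $h\geq1$, every lattice point of $h\sigma_{\RR}$ is a sum of $h$ points of $\sigma$. Thus $\N\sigma=\Lambda\cap\RR_{\geq0}\sigma_{\RR}$.
\end{enumerate}
\end{lemma}

A matroid on $[n]$ is \emph{connected} if there is no nonempty $X\subsetneq[n]$ such that $|I\cap X|$ is the same for all bases $I$. Equivalently, its base polytope has dimension $n-1$. The weights of its bases then form a pave.

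\begin{lemma}[Tutte; Theorem 4.3.1 of \cite{Ox}]\label{tutte}
If $M$ is connected and $f$ is an element, then the deletion $M\backslash f$ or the contraction $M/f$ is connected.
\end{lemma}

Let $a_1,\dots,a_m$ span a vector space $V$ of dimension $r\geq2$. Call an $(r-2)$-subset $U\subset\{2,\dots,m\}$ \emph{good} if there are $i,j$ such that $U\cup\{1,i\}$, $U\cup\{1,j\}$ and $U\cup\{i,j\}$ index bases of $V$. Put $a_U=\bigwedge_{u\in U}a_u$.

\begin{lemma}\label{span}
If the matroid of $a_1,\dots,a_m$ is connected and $0\neq\omega\in\wedge^2V$, then $a_U\wedge\omega\neq0$ for some good $U$.
\end{lemma}

\begin{pf}{Lemma \ref{span}}
We use induction on $m$. If $r=2$, connectedness implies that the vectors are nonzero and have at least three directions, so $U=\emptyset$ is good.

Let $r\geq3$. By connectedness $a_2,\dots,a_m$ span $V$, so $a_f\wedge\omega\neq0$ for some $f\neq1$. If the deletion of $f$ is connected, apply the induction hypothesis to it. Otherwise the contraction is connected by Lemma \ref{tutte}. The image of $\omega$ in $\wedge^2(V/\langle a_f\rangle)$ is nonzero. Apply the induction hypothesis in the quotient, and add $f$ to the resulting set.
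\end{pf}

\subsection{Principal points}

In this subsection $R$ is a finite-dimensional local algebra over an algebraically closed field $k$, and $A\in\mathcal H^S(R)$.

\begin{definition}
A \emph{point} of $A$ is an $R$-algebra homomorphism $p:A\to R$. Its \emph{support} is $\sigma(p)=\{v\in S\mid p(A_v)=R\}$. It is \emph{principal} if $\sigma(p)$ is a pave. Its \emph{twist} by a character $\chi:\Lambda\to R^\times$ is the point equal to $\chi(w)p$ on $A_w$.
\end{definition}

If $\sigma(p)\neq\emptyset$, the $p(z_I)$ are the maximal minors of an $r\times n$ matrix over $R$. Let $M(p)$ be the matroid of its columns over the residue field. Then $\sigma(p)$ is the set of weights of the bases of $M(p)$, so it is an entire convex. The next lemma is a version of the description of fibers in \cite[\S3.3]{HKT}.

\begin{lemma}\label{pts}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every $w\in\N S$ lies in $\N\sigma(p)$ for some principal point $p$. For any such $p$, the map $p:A_w\to R$ is bijective.
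\item If $p$ is principal and $q$ is a point with $\sigma(q)\supset\sigma(p)$, then $q$ is a twist of $p$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{pts}}
Let $0\neq w\in\N S$. The algebra $\bigoplus_{h\geq0}A_{hw}\otimes_R k$ is finitely generated by Gordan's lemma, and is nonzero in every degree. Hence it has a homogeneous element of positive degree that is not nilpotent. By the Nullstellensatz, some point of $A\otimes_Rk$ is nonzero on this element. Then $w$ lies in the cone spanned by the support of that point.

There are finitely many supports, so their cones cover the cone of $S$, and already those of dimension $N$ cover it. By Lemma \ref{poly}, every $w\in\N S$ therefore lies in $\N\sigma$ for a pave $\sigma$ which is the support of a point of $A\otimes_Rk$.

Fix any such $\sigma$. Choose generators $x_v$ of $A_v$, and put $x=\prod_{v\in\sigma}x_v$ and $\gamma=\sum_{v\in\sigma}v$. A monomial in the $x_v$, $v\in\sigma$, is nonzero in $A\otimes_Rk$, so it generates its graded piece. Since $\gamma$ is interior to the cone of $\sigma$, for each $w\in\Lambda$ we have $w+h\gamma\in\N\sigma$ for large $h$. Thus $A[x^{-1}]_w=\varinjlim_h A_{w+h\gamma}$ is free of rank one and generated by a unit. Choosing such units in the degrees of a basis of $\Lambda$ gives a graded isomorphism
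\[
A[x^{-1}]\cong R[\Lambda].
\]
Every $k$-point of this ring lifts to an $R$-point, and any two $R$-points differ by a twist. This proves both assertions; the bijectivity in (1) holds because $p:A_w\to R$ is a surjection of free modules of rank one.
\end{pf}

We say that $A$ is in \emph{general position} if $z_I$ generates $A_{\wt(I)}$ for every $I$.

\begin{lemma}\label{gen}
The translate of $A$ by a general element of $\prod_t{\rm GL}(E_t)(k)$ is in general position. If $A$ is in general position, $N\geq2$ and $p$ is principal, then the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For each $t$ with $s_t\geq2$, some $v\in\sigma(p)$ satisfies $0<v_t<s_t$.
\item $M(p)$ is connected.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{gen}}
For fixed $I$, the condition that $z_I$ be a generator after translation is open on the group. It is nonempty, since permutations within blocks act transitively on the sets $I$ of a given weight. As the group is irreducible, the first assertion follows.

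The coordinate $v_t$ is not constant on the pave $\sigma(p)$, and its values form an interval of integers by Lemma \ref{poly}. This gives (1).

By general position, the bases of $M(p)$ are all sets $I$ with $\wt(I)\in\sigma(p)$. Suppose that $|I\cap X|$ is constant on them. If $i\neq j$ lie in one block, then by (1) some basis contains $i$ but not $j$, and replacing $i$ by $j$ gives another basis. So $X$ is a union of blocks. Since $\sigma(p)$ is a pave, $X$ is empty or $[n]$.
\end{pf}

\section{The Hilbert Scheme and Its Universal Family}\label{hil}

\subsection{Reduction to cross-ratios of columns}

We keep the assumptions on $R$, and regard $z_I$ as alternating in its indices. Let $U$ be an $(r-2)$-subset of $[n]$, and let $1,i,j,l$ be distinct elements outside $U$. The monomials
\[
m_1=z_{U1i}z_{Ujl},\qquad m_2=z_{U1j}z_{Uil},\qquad m_3=z_{U1l}z_{Uij}
\]
have the same weight, and satisfy the Pl\"ucker relation $m_1-m_2+m_3=0$.

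\begin{definition}
Let $A,A'\in\mathcal H^S(R)$ be in general position. They are \emph{matched} if $\kappa_v(A)=\kappa_v(A')$ for all $v\in S$, and
\begin{equation}\label{match}
m_1\otimes m_2-m_2\otimes m_1=0\quad\text{in }A\otimes_RA'
\end{equation}
for all $U,i,j,l$ as above.
\end{definition}

\begin{lemma}\label{red}
If $A,A'$ are in general position and $\kappa(A)=\kappa(A')$, then they are matched.
\end{lemma}

\begin{pf}{Lemma \ref{red}}
By the Pl\"ucker relation, the left side of \eqref{match} changes at most by a sign if $m_1,m_2$ are replaced by any two of the three monomials. If one of the six factors has weight outside $S$, then one monomial vanishes in both algebras, and \eqref{match} holds. Assume that all six weights are in $S$.

If $1,i,j,l$ lie in different blocks, the weight $w$ of the monomials belongs to $C(S)$. Then $A_w$ and $A'_w$ are the same free quotient of rank one, and \eqref{match} holds.

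Otherwise two of these indices lie in one block. Transposing them interchanges two of the monomials up to sign, and preserves the weight of each factor. The ratio of two coordinates of weight $v\in S$ is the same unit in $A$ and in $A'$. Hence one of the two monomials is the same multiple of the other in both algebras, and \eqref{match} holds again.
\end{pf}

\subsection{Induction on the number of columns}

\begin{proposition}\label{ind}
Matched algebras $A,A'\in\mathcal H^S(R)$ are equal as quotients of $R[z_I]$.
\end{proposition}

\begin{pf}{Proposition \ref{ind}}
If $N=1$, $r=1$ or $r=n-1$, the elements of $S$ are linearly independent. Then $A={\rm Sym}(\bigoplus_{v\in S}A_v)$ is determined by the $\kappa_v(A)$. We may therefore assume that $N\geq2$ and $2\leq r\leq n-2$, and use induction on $n$.

It suffices to show that every principal point $p$ of $A$ is a point of $A'$. Indeed, Lemma \ref{pts}(1) then gives $\mathfrak a'\subset\mathfrak a$, and the reverse inclusion follows by symmetry.

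By Lemmas \ref{gen} and \ref{tutte}, one of $M(p)\backslash n$ and $M(p)/n$ is connected. The duality $z_I\mapsto\pm z_{[n]\setminus I}$ replaces $r$ by $n-r$, $S$ by $\underline s-S$, and $M(p)$ by its dual. It takes the three monomials attached to $U$ to those attached to $[n]\setminus(U\cup\{1,i,j,l\})$, up to sign, so it preserves matched pairs. We may thus assume that $M(p)\backslash n$ is connected.

\smallskip
{\bf Step 1 (deleting the last column).} Let $A^-\subset A$ be generated by the $z_I$ with $n\notin I$, and put $S^-=\{v\in S\mid v_N<s_N\}$. We use the size vector $\underline s-e_N$, omitting its last entry if that is zero. The set $S^-$ is an entire convex by Lemma \ref{poly}. It is a pave, because it contains the weights of the bases of $M(p)\backslash n$.

Let $0\ne w\in\N S^-$, and choose a principal point $q$ of $A$ with $w\in\N\sigma(q)$. Since $w_N\leq\hgt(w)(s_N-1)$, Lemma \ref{poly} shows that $w\in\N(\sigma(q)\cap S^-)$. Each element of $S^-$ is the weight of a set not containing $n$. By general position, there is a monomial of $A^-_w$ on which $q$ is a unit. Hence
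\begin{equation}\label{del}
A^-=\bigoplus\nolimits_{w\in\N S^-}A_w .
\end{equation}
The same holds for $A'$. So $A^-$ and $A'^-$ are matched elements of $\mathcal H^{S^-}(R)$, and $A^-=A'^-$ by induction.

\smallskip
{\bf Step 2 (finding a corresponding point).} The restriction $p^-$ of $p$ to $A^-$ is principal, since its matroid is connected. Let $x=\prod_{v\in\sigma(p^-)}x_v$, where $x_v$ generates $A^-_v$, and let $\gamma$ be its weight. As $p(x)$ is a unit, $x$ generates $A^-_\gamma=A'^-_\gamma$, which equals $A'_\gamma$ by \eqref{del}. Lemma \ref{pts}(1) gives a principal point $p'$ of $A'$ such that $p'(x)$ is a unit. By Lemma \ref{pts}(2), the restriction of $p'$ to $A^-$ is a twist of $p^-$.

The grading lattice of $A^-$ is $\Lambda$ or its direct summand $\Lambda\cap\{w_N=0\}$, so its characters extend to $\Lambda$. After twisting $p'$, we may assume that $p$ and $p'$ agree on $A^-$. We can then represent them by matrices with columns
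\[
(a_1,\dots,a_{n-1},a_n)\qquad\text{and}\qquad(a_1,\dots,a_{n-1},a'_n).
\]
Both last columns are nonzero over $k$, since $M(p)$ and $M(p')$ are connected.

\smallskip
{\bf Step 3 (recovering the last column).} Let $U$ be good for the reductions of $a_1,\dots,a_{n-1}$ to $k$, with corresponding indices $i,j$. Write $[x,y]=\det(a_U,x,y)$. Applying $p\otimes p'$ to \eqref{match} with $l=n$ gives
\[
[a_1,a_i][a_1,a_j]\big([a_j,a_n][a_i,a'_n]-[a_i,a_n][a_j,a'_n]\big)=0.
\]
By the Pl\"ucker relation, the expression in parentheses is $\pm[a_i,a_j][a_n,a_n']$. The elements $[a_1,a_i]$, $[a_1,a_j]$, $[a_i,a_j]$ are units, so $a_U\wedge a_n\wedge a'_n=0$.

By Lemma \ref{span} and Nakayama's lemma, the forms $\omega\mapsto a_U\wedge\omega$ with $U$ good generate the dual of $\wedge^2R^r$. Therefore $a_n\wedge a'_n=0$, and $a'_n=ca_n$ for a unit $c$.

If $s_N=1$, then $p$ is the twist of $p'$ by $w\mapsto c^{-w_N}$, so it is a point of $A'$. If $s_N\geq2$, Lemma \ref{gen}(1) gives sets $I\ni n$ and $J\not\ni n$ of the same weight $v\in\sigma(p)$. Since $\kappa_v(A)=\kappa_v(A')$, the ratio $z_I/z_J$ has the same value at $p$ and at $p'$. So $c=1$ and $p=p'$.
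\end{pf}

\begin{pf}{Theorem \ref{emb}}
The morphism $\kappa$ is proper. It is therefore a closed embedding if each nonempty geometric fiber is a reduced point. For this it suffices that $\kappa$ be injective on $R$-points for $R=k[\epsilon]/(\epsilon^2)$, with $k$ any algebraically closed field.

The equality $\kappa(A)=\kappa(A')$ says that $\mathfrak a_w=\mathfrak a'_w$ for $w\in C(S)$. It is preserved when both algebras are translated by the same element of $\prod_t{\rm GL}(E_t)(k)$. By Lemma \ref{gen} we may assume that both are in general position. Lemma \ref{red} and Proposition \ref{ind} now give $A=A'$.
\end{pf}

\subsection{The blow-up as a universal family}

The morphism $G^\circ\to\mathcal H^{\V}$ sends $p$ to the ideal whose part of weight $w$ is the kernel of evaluation at $p$. It is $T$-invariant, and its image $\mathcal H^\circ$ is integral.

\medskip
\begin{pf}{Theorem \ref{fam}}
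By Theorem \ref{emb}, $(\kappa_w)_{w\in C}$ is a closed embedding. It maps $\mathcal H^\circ$ onto the closure of the image of $G^\circ$, which is $\mathcal M_C$.

Let $\mathscr A$ be the universal algebra on $\mathcal H^\circ$, and put $\mathcal U={\rm Proj}\,\mathscr A\subset G(r,n)\times\mathcal H^\circ$. This family is flat, since $\mathscr A$ is a direct sum of line bundles. Its geometric fibers are reduced: by Lemma \ref{pts}(1), each $A\in\mathcal H^{\V}(k)$ embeds in a product of copies of $k[\Lambda]$.

Let $p$ be the generic point of $G(r,n)$ and $K$ its residue field. It maps to the generic point of $\mathcal H^\circ$, so $\mathscr A$ embeds in $\mathscr A\otimes K\cong K[\N\V]$, the homogeneous coordinate ring of the orbit closure of $p$. Hence $\mathcal U$ is integral, and the orbit $T_K\cdot p$ has dense image in it. This image lies in the graph of $G^\circ\to\mathcal H^\circ$, which is contained in $\mathcal U$. So $\mathcal U$ is the closure of the graph, and this closure is the blow-up $\mathcal B_C$. This proves (A) and (B).

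The fixed point scheme of $T$ in the Pl\"ucker space is the disjoint union of the linear subspaces $\PP_v$, $v\in\V$. If $v$ is a vertex, a monomial of weight $hv$ involves only variables of weight $v$. Hence
\[
\mathcal U\cap(\PP_v\times\mathcal H^\circ)={\rm Proj}\bigoplus\nolimits_{h\geq0}\mathscr A_v^{\otimes h}\cong\mathcal H^\circ,
\]
which proves (C).
\end{pf}

\section{Lafforgue's Spaces}\label{lafs}

\subsection{Pavings and weights of height two}

We recall the construction in \cite[Chapter 2]{L}; see also \cite[\S6.1]{FZ}. A \emph{cell} of a function $\nu:\V\to\RR$ is the set where $\nu-l$ is minimal, for some linear function $l$. The cells of dimension $N-1$ form the \emph{paving} of $\nu$. Let $\mathcal C$ be the set of functions all of whose cells are entire convexes. It is partitioned, according to the paving, into relatively open cones $\mathcal C_{\underline S}$. Modulo linear functions, their closures form the fan of a normal toric scheme $\mathcal A$ with torus $\mathbb G_m^{\V}/{\rm Hom}(\Lambda,\mathbb G_m)$.

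Let $\wedge^vE$ be the part of $\wedge^rE$ of weight $v$, and put
\[
\mathcal L=\Big(\mathcal A\times\prod\nolimits_{v\in\V}(\wedge^vE\setminus\{0\})\Big)\Big/\mathbb G_m^{\V},\qquad \lambda\cdot(\alpha,x)=(\lambda\alpha,\lambda^{-1}x).
\]
The action is free. By \cite[Theorem 2.4]{L}, $\Om$ is a projective closed subscheme of $\mathcal L$. It contains $G^\circ/T$ as an open subscheme, through the map $x\mapsto[1,x]$.

We also need three facts from discrete convex analysis, where entire convexes are called M-convex sets. An \emph{exchange} of a pair $\{v,v'\}$ is a pair $\{v-e_a+e_b,\,v'+e_a-e_b\}$ with $v_a>v'_a$ and $v_b<v'_b$. A function $\nu$ on an entire convex is \emph{M-convex} if, for every pair and every such $a$, there is a $b$ for which the exchange stays in the domain and does not increase $\nu(v)+\nu(v')$. The zero function on an entire convex is M-convex. By \cite[Theorems 6.30, 6.4 and 8.15]{Mu}, the following hold.
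\begin{enumerate}[label={\rm(M\arabic*)}]
\item $\mathcal C$ is the set of M-convex functions on $\V$.
\item A function on $\V$ is M-convex if each pair with $\|v-v'\|_1=4$ has an exchange that does not increase the sum.
\item If $\delta$ and $-\delta$ are M-convex on an entire convex, then $\delta$ is affine.
\end{enumerate}

Call a pair $\{v,v'\}$, with $v=v'$ allowed, \emph{minimal} for $\nu$ if it minimizes $\nu(v)+\nu(v')$ among the pairs with the same sum. For matroids, part (2) below is essentially the comparison of fans due to Olarte, Panizzut and Schr\"oter \cite{OPS}.

\begin{lemma}\label{fan}
Let $\nu\in\mathcal C_{\underline S}$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\hgt(w)=2$ and $\sigma$ is a cell with $w/2\in\sigma_{\RR}$, then the minimal pairs with sum $w$ are exactly the pairs in $\sigma$ with sum $w$.
\item $\mathcal C_{\underline S}$ is the set $D$ of all functions that have the same minimal pairs as $\nu$.
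\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{fan}}
Choose a linear $l\leq\nu$ with equality exactly on $\sigma$. For $v+v'=w$ we have $\nu(v)+\nu(v')\geq l(w)$, with equality exactly when $v,v'\in\sigma$. Such a pair exists by Lemma \ref{poly}. This proves (1), and it follows that $\mathcal C_{\underline S}\subset D$.

Next we show that $D\subset\mathcal C$. Let $\|v-v'\|_1=4$ and $w=v+v'$. By (1) and Lemma \ref{poly}, there is a minimal pair with sum $w$ in the box $\lfloor w/2\rfloor\leq x\leq\lceil w/2\rceil$. Every pair in this box with sum $w$ is $\{v,v'\}$ or an exchange of it. If $\{v,v'\}$ is minimal, so is one of its exchanges, by (M1). In all cases, therefore, some exchange of $\{v,v'\}$ is minimal for $\nu$. It is then minimal for every function in $D$, and (M2) applies.

Finally, let $\nu',\nu''\in D$ and $\delta=\nu''-\nu'$. Let $\sigma$ belong to the paving of $\nu'$. All pairs in $\sigma$ are minimal for both functions, so $\delta(v)+\delta(v')$ depends only on $v+v'$ for $v,v'\in\sigma$. By (M3), $\delta$ is affine on $\sigma$. Hence $\nu'+c\delta$ has the same paving as $\nu'$ for small $|c|$. The paving is thus locally constant along every segment in the convex set $D$, so it is constant on $D$.
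\end{pf}

\subsection{Identification of the main component}

Let $X_Q$ be the normal projective toric scheme of the polytope $Q$.

\medskip
\begin{pf}{Theorem \ref{laf}}
We first show that $\mathcal L$ is an open toric subscheme of $X_Q$. Choose a set $I_v$ of weight $v$ for each $v\in\V$. The open part of $\mathcal L$ where all $z_{I_v}$ are nonzero is the product of $\mathcal A$ and an affine space, through
\[
[\alpha,x]\longmapsto\Big(\big(z_{I_v}(x)\big)_v\cdot\alpha,\ \big(z_I(x)/z_{I_{\wt(I)}}(x)\big)_{I\neq I_{\wt(I)}}\Big).
\]
So $\mathcal L$ is a normal toric scheme, whose torus is the quotient of the torus with coordinates $z_I$ by a subtorus. These charts also describe its fan. For a real function $\mu$ on the $r$-subsets of $[n]$, put $\nu_\mu(v)=\min_{\wt(I)=v}\mu(I)$. A relatively open cone of $\mathcal L$ is given by prescribing the minimizing sets $I$ for each $v$, and requiring $\nu_\mu\in\mathcal C_{\underline S}$ for a fixed $\underline S$.

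A relatively open cone of the normal fan of $Q$ is given by prescribing the $\mu$-minimal monomials in each $G_w$ of height one or two. This amounts to prescribing the minimizing sets $I$ for each $v$, and the minimal pairs of $\nu_\mu$. By Lemma \ref{fan}(2), every cone of $\mathcal L$ is a cone of this normal fan. In particular the two fans have the same lineality space, so the tori agree and $\mathcal L$ is open in $X_Q$.

Since $\Om^\circ$ is projective, it is the closure of the image of $G^\circ$ in $X_Q$. The polytope $\binom nrQ$ is normal, because $\binom nr\geq\dim Q$ \cite[\S2.2]{CLS}. Hence $\overline G$ defines a closed embedding of $X_Q$. This proves the first assertion.

The Minkowski summands of $Q$ define a morphism $X_Q\to\prod_{\hgt(w)\in\{1,2\}}\PP_w$. It is finite, since it pulls $\mathcal O(1,\dots,1)$ back to the ample bundle of $Q$. By Theorem \ref{fam}(A), the image of $\Om^\circ$ is $\mathcal M$. This gives the finite surjection $\pi$. By Lemma \ref{pts}(2), two complex points of $G^\circ$ with the same image in $\mathcal H^\circ$ lie in one $T$-orbit. So $\pi$ is generically injective, and hence birational, as the function fields have characteristic zero.
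\end{pf}

\section{Proof of Theorem \ref{neg}}\label{cex}

\subsection{A matrix of exponents and signs}

Index the edges of the complete bipartite graph $K_{a,b}$ by the entries of an $a\times b$ matrix. We regard a simple cycle as a matrix $Z$ whose entries along the cycle are alternately $1$ and $-1$, and are zero elsewhere. Write $\langle W,Z\rangle=\sum W_{ij}Z_{ij}$. The construction below was suggested by the torsion in abelian groups attached to partial Latin squares; see \cite{CW}.

\begin{lemma}\label{mat}
If $\min\{a,b\}\geq3$ and $\max\{a,b\}\geq12$, there are matrices $W\in\Z^{a\times b}$ and $\varepsilon\in\{0,1\}^{a\times b}$ with the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $Z$ is a simple cycle with $\langle W,Z\rangle=0$, then $\langle\varepsilon,Z\rangle$ is even.
\item There is no integer matrix $F\equiv\varepsilon\pmod2$ such that $\langle F,Z\rangle=0$ for all $4$-cycles $Z$ with $\langle W,Z\rangle=0$.
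\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{mat}}
The statement is invariant under transposition. It also passes to larger matrices. Indeed, extend $\varepsilon$ by zero, and choose each new entry of $W$ larger than the sum of the absolute values of all previous entries. Then a simple cycle with $\langle W,Z\rangle=0$ avoids the new entries. So let $(a,b)=(3,12)$.

Let $\Gamma$ be the graph of the truncated tetrahedron. Its twelve vertices are the ordered pairs $(i,j)$ of distinct elements of $\mathbb F_2^2$. Let $\xi_{ij}=\xi_{ji}$ be a basis of $\Z^6$. The edges of $\Gamma$, with their colors and labels, are as follows, where $\{i,j,k,l\}=\mathbb F_2^2$.
\[
\begin{array}{c|c|c}
\text{edge }e&\text{color}&\text{label }\ell(e)\\ \hline
\{(i,j),(j,i)\}&i+j&2\xi_{ij}\\
\{(i,j),(i,k)\}&j+k&\xi_{il}-\xi_{ij}-\xi_{ik}
\end{array}
\]
The edges of the second kind form four triangles, one for each $i$. At every vertex, the three edges have distinct colors and their labels sum to zero. Put $\eta(e)=1$ on the triangle $i=0$, and $\eta(e)=0$ elsewhere. At every vertex the values of $\eta$ have even sum.

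Modulo $2$, labels of the first kind vanish, and the labels on the triangle $i$ equal $d_i=\sum_{j\neq i}\xi_{ij}$. The only nontrivial relation among the $d_i$ modulo $2$ involves all four of them. So, if a signed sum of at most three labels vanishes, then each triangle contributes an even number of terms. In particular the corresponding sum of values of $\eta$ is even. Apply a homomorphism $\Z^6\to\Z$ that kills none of the finitely many nonzero signed sums of at most three labels. The labels are now integers with the same property.

Index the columns by the vertices $P$ of $\Gamma$, and the rows by the three colors, renamed as $c\in\Z/3$. Let $e(P,c)$ be the edge of color $c$ at $P$. The conditions at the vertices allow us to choose $W$ and $\varepsilon$ with
\[
W_{c+1,P}-W_{c+2,P}=\ell(e(P,c)),\qquad \varepsilon_{c+1,P}-\varepsilon_{c+2,P}\equiv\eta(e(P,c))\pmod 2.
\]
A simple cycle of $K_{3,12}$ meets at most three columns. Each of them contributes $\pm\ell(e)$ to $\langle W,Z\rangle$ and $\eta(e)$ to $\langle\varepsilon,Z\rangle$ modulo $2$, for some edge $e$. This proves (1).

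Suppose that $F$ is as in (2), and put $\varphi(P,c)=F_{c+1,P}-F_{c+2,P}$. Let $e=\{P,P'\}$ have color $c$. The $4$-cycle $Z$ on the rows $c+1,c+2$ and the columns $P,P'$ has $\langle W,Z\rangle=0$. Hence $\varphi(P,c)=\varphi(P',c)$; call this integer $\varphi(e)$. Summing $\sum_c\varphi(P,c)=0$ over all $P$ gives $2\sum_e\varphi(e)=0$. But $\sum_e\varphi(e)\equiv\sum_e\eta(e)=3\pmod2$, a contradiction.
\end{pf}

\begin{lemma}\label{par}
Among the nonnegative integer matrices $X$ with given row and column sums, all those minimizing $\langle W,X\rangle$ have the same value of $\langle\varepsilon,X\rangle$ modulo $2$.
\end{lemma}

\begin{pf}{Lemma \ref{par}}
Let $X,X'$ be minimizers. Their difference is a circulation on $K_{a,b}$, so $X'-X$ is a sum of simple cycles $Z$ whose nonzero entries have the same signs as the corresponding entries of $X'-X$. Each $X+Z$ is nonnegative, so $\langle W,Z\rangle\geq0$. These numbers sum to zero, so they all vanish. Now apply Lemma \ref{mat}(1).
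\end{pf}

\subsection{Two arcs with the same limit}

We attach a point $x=(x_v)_{v\in\V}$ of the cone over $G(r,n)$ to each $a\times b$ matrix $y$. We also define, for $w\in\N\V$, a set $\mathcal X_w$ of nonnegative integer $a\times b$ matrices.
\begin{enumerate}[label={\rm(\Alph*)}]
\item Let $x$ be the vector of maximal minors of $({\rm Id}_r\mid y)$. Let $\mathcal X_w$ consist of the matrices with row sums $\hgt(w)-w_i$ and column sums $w_{r+j}$.
\item Let $x$ be the vector of maximal minors of $(D_1\mid\cdots\mid D_N)$, where $D_j={\rm diag}(y_{1j},\dots,y_{rj})$. Let $\mathcal X_w$ consist of the matrices with row sums $\hgt(w)$ and column sums $w_j$.
\end{enumerate}
Degenerations as in case (A) are studied in \cite{FR,ST}. In both cases, expanding the minors gives
\begin{equation}\label{exp}
x_v=\sum\nolimits_{X\in\mathcal X_v}y^X\,u_X,
\end{equation}
where $y^X=\prod y_{ij}^{X_{ij}}$ and the $u_X\in\wedge^vE$ are nonzero integer vectors. Moreover,
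\begin{equation}\label{kon}
\mathcal X_w=\bigcup\nolimits_{v+v'=w}(\mathcal X_v+\mathcal X_{v'})\qquad\text{if }\hgt(w)=2.
\end{equation}
In case (B) this is clear. In case (A) it says that a bipartite multigraph of maximal degree at most two is a sum of two matchings.

\medskip
\begin{pf}{Theorem \ref{neg}}
Take $W,\varepsilon$ from Lemma \ref{mat}. For $w\in\N\V$, let $\theta(w)\in\Z/2$ be the common value of $\langle\varepsilon,X\rangle$ on the minimizers of $\langle W,X\rangle$ in $\mathcal X_w$. It is well defined by Lemma \ref{par}. For $v\in\V$ put $\nu(v)=\min_{X\in\mathcal X_v}\langle W,X\rangle$.

Choose $c_{ij}\in\mathbb C$ algebraically independent over $\mathbb Q$. Let $x,x'$ be the points over $\mathbb C((\tau))$ attached to
\[
y_{ij}=c_{ij}\tau^{W_{ij}}\qquad\text{and}\qquad y'_{ij}=(-1)^{\varepsilon_{ij}}y_{ij}.
\]
The lowest terms in \eqref{exp} do not cancel. So $x_v$ and $x'_v$ both have order $\nu(v)$, and their leading coefficients satisfy
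\[
\bar x'_v=(-1)^{\theta(v)}\bar x_v.
\]
In particular, $x$ and $x'$ define arcs in $G^\circ$, which have limits in the projective scheme $\Om^\circ$. In $\mathcal L$ we have $[1,x]=[\tau^\nu,\tau^{-\nu}x]$. Hence $\nu$ lies in some cone $\mathcal C_{\underline S}$, and the two limits are $[\alpha,\bar x]$ and $[\alpha,\bar x']$, where $\alpha=\lim_{\tau\to0}\tau^\nu\in\mathcal A$.

\smallskip
{\bf Step 1 (the limits have the same image in $\mathcal M$).} They clearly have the same image in $\PP_v$ for $v\in\V$. Let $\hgt(w)=2$. Only minimal pairs $\{v,v'\}$ of $\nu$ contribute to the limits in $\PP_w$. For such a pair, \eqref{kon} shows that the sum of a minimizer in $\mathcal X_v$ and a minimizer in $\mathcal X_{v'}$ is a minimizer in $\mathcal X_w$. So $\theta(v)+\theta(v')=\theta(w)$. The homogeneous coordinates of the two limits in $\PP_w$ therefore differ by the common sign $(-1)^{\theta(w)}$.

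\smallskip
{\bf Step 2 (the limits are distinct).} Suppose that they coincide. Then the element $((-1)^{\theta(v)})_v$ of $\mathbb G_m^{\V}$ fixes $\alpha$. The stabilizer of $\alpha$ is the subtorus whose cocharacters are the integer points of the linear span of $\mathcal C_{\underline S}$. Its elements of order at most two are the values of these cocharacters at $-1$. We obtain a function $f:\V\to\Z$ which is affine on every cell of $\nu$ and satisfies $f\equiv\theta\pmod2$. From $f$ we construct a matrix $F$ contradicting Lemma \ref{mat}(2).

\smallskip
{\bf Case (A).} Let $v^{ij}$ be the weight of the Pl\"ucker coordinate $\pm y_{ij}$, and put $F_{ij}=f(v^{ij})$. Then $F\equiv\varepsilon$. Consider a $4$-cycle $Z$ on rows $i,i'$ and columns $j,j'$ with $\langle W,Z\rangle=0$. For
\[
w=v^{ij}+v^{i'j'}=v^{ij'}+v^{i'j},
\]
the set $\mathcal X_w$ consists of the two perfect matchings of $Z$, and both are minimizers. So both pairs are minimal. By Lemma \ref{fan}(1) all four weights lie in one cell, and hence $\langle F,Z\rangle=0$.

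\smallskip
{\bf Case (B).} For $\phi\in\RR^N$, let $J_i(\phi)$ be the set of indices $j$ minimizing $W_{ij}-\phi_j$. The cell on which $\nu-\langle\phi,\cdot\rangle$ is minimal is the Minkowski sum
\[
\sigma_\phi=\sum\nolimits_{i=1}^r\{e_j\mid j\in J_i(\phi)\}.
\]
Fix $i$, and let $\phi^i$ be the $i$-th row of $W$, so that $J_i(\phi^i)=\{1,\dots,N\}$. Choose $j_h\in J_h(\phi^i)$ for each $h\neq i$, and put
\[
F_{ij}=f\Big(e_j+\sum\nolimits_{h\neq i}e_{j_h}\Big)-\sum\nolimits_{h\neq i}\varepsilon_{hj_h}.
\]
The matrix with ones at $(i,j)$ and at the $(h,j_h)$ is a minimizer for its row and column sums. Hence $F_{ij}\equiv\varepsilon_{ij}$.

Fix $j\neq j'$, and consider the convex set $\Phi_i=\{\phi\mid j,j'\in J_i(\phi)\}$. For $\phi\in\Phi_i$, the cell $\sigma_\phi$ contains two points with difference $e_j-e_{j'}$. Since $f$ is affine on $\sigma_\phi$, its increment between two such points depends only on $\phi$. This increment is locally constant on $\Phi_i$, because $\sigma_{\phi'}\subset\sigma_\phi$ for $\phi'$ near $\phi$. It therefore equals its value $F_{ij}-F_{ij'}$ at $\phi^i$ throughout $\Phi_i$.

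If $W_{ij}-W_{ij'}=W_{i'j}-W_{i'j'}$, then $\Phi_i$ meets $\Phi_{i'}$: take $\phi_j=W_{ij}$, $\phi_{j'}=W_{ij'}$, and all other coordinates very negative. So $F_{ij}-F_{ij'}=F_{i'j}-F_{i'j'}$. This is again the forbidden property.

\smallskip
Thus $\pi$ is not injective on complex points. Since $\pi_{\mathbb C}$ is finite and birational, $\mathcal M_{\mathbb C}$ is not normal.
\end{pf}

\begin{remark}
In Theorem \ref{neg}, $\Om^\circ$ and $\mathcal M$ are not even abstractly isomorphic. Otherwise $\pi$ would give a finite birational endomorphism $g$ of $\mathcal M$ that is not an isomorphism. The sheaves $(g^h)_*\mathcal O_{\mathcal M}$, $h\geq0$, would then form a strictly increasing chain in the normalization of $\mathcal O_{\mathcal M}$, which is coherent.
\end{remark}

\end{document}
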